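\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\xx}{\mathbf x}
\newcommand{\yy}{\mathbf y}
\newcommand{\zz}{\mathbf z}
\newcommand{\ee}{\mathbf e}
\newcommand{\LL}{\mathcal L}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\Bad}{\mathrm{Bad}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Badly approximable points for lattice orbits in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a lattice in $\SL_2(\R)$, acting linearly on the plane. The critical rate at which an orbit $\Gamma\xx$ approaches a target $\yy$ is $\|\gamma\|^{-1/2}$. We prove the analogue of the Jarn\'ik--Schmidt theorem at exactly this rate: the points $\xx$ with $\inf_\gamma\|\gamma\|^{1/2}|\gamma\xx-\yy|>0$ form a set of full Hausdorff dimension. This holds for every non-zero target when $\Gamma$ is cocompact, and for an explicit set of targets of full measure in general. For $\SL_2(\Z)$ that set contains all targets with algebraic irrational slope. Countably many targets may be treated at once. As a consequence, a full-dimensional set of horocycle orbits stays at distance $\gg t^{-1/2}$ from a given such point at time $t$. The proof rests on a general theorem on badly approximable affine forms with restricted coefficients.
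\end{abstract}

\maketitle

\section{Background and statements of results}

\subsection{Lattice orbits in the plane}

Let $\Gamma$ be a lattice in $G=\SL_2(\R)$ and let $\psi$ be a positive function decreasing to $0$. Write $W_\Gamma(\psi)$ for the set of pairs $(\xx,\yy)$ of non-zero column vectors in $\R^2$ such that
\begin{equation}\label{eq:approx}
|\gamma\xx-\yy|<\psi(\|\gamma\|)
\end{equation}
has infinitely many solutions $\gamma\in\Gamma$. Here $|\cdot|$ is the Euclidean norm and $\|\cdot\|$ is the operator norm. Thus \eqref{eq:approx} asks for small values of two affine forms whose coefficients are constrained to be the entries of an element of $\Gamma$. One may fix the target $\yy$, which gives a singly metric problem, or let both vectors vary, which gives a doubly metric one.

The distribution of dense orbits was determined by Ledrappier \cite{Ledrappier} and Nogueira \cite{Nogueira}, and was made effective by Maucourant and Weiss \cite{MW}. For $\Gamma=\SL_2(\Z)$ and $\xx$ of irrational slope, Laurent and Nogueira \cite{LN} solved \eqref{eq:approx} with $\psi(T)=CT^{-1/3}$, and with $\psi(T)=CT^{-1/2}$ when $\yy$ has rational slope. They also showed that no exponent larger than $1/2$ is possible for almost every $\yy$. Bounds for generic orbits of arbitrary lattices are due to Kelmer \cite{Kelmer}. A theory for general homogeneous spaces was developed by Ghosh, Gorodnik and Nevo \cite{GGN}.

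The exponent $1/2$ comes from a volume estimate. Within a fixed annulus, the vectors $\xx$ for which \eqref{eq:approx} has a solution with $T\le\|\gamma\|\le 2T$ have measure $O(T\psi(T)^2)$; see Lemma \ref{lem:unfold}. Hence $W_\Gamma(\psi)$ is null for $\psi(T)=T^{-1/2}(\log T)^{-1/2-\epsilon}$. For $\psi(T)=cT^{-1/2}$ the Borel--Cantelli series diverges, however small $c$ may be. The badly approximable pairs in this setting are therefore
\[
\Bad_\Gamma=\Big\{(\xx,\yy):\inf_{\gamma\in\Gamma}\|\gamma\|^{1/2}|\gamma\xx-\yy|>0\Big\},
\]
with fibres $\Bad_\Gamma(\yy)=\{\xx:(\xx,\yy)\in\Bad_\Gamma\}$.

For affine forms with unrestricted integer coefficients the corresponding sets are well understood. Kleinbock \cite{Kleinbock} proved full dimension. Einsiedler and Tseng \cite{ET} proved that the fibres are winning, and Hussain, Kristensen and Simmons \cite{HKS} proved that the doubly metric set is hyperplane winning. For lattice orbits much less is known. If $\Gamma=\SL_2(\Z)$ and $\yy$ has rational slope, then \eqref{eq:approx} is governed by the continued fraction of the slope of $\xx$, see \cite{LN}. If $\yy$ has irrational slope, or if $\Gamma$ is cocompact, there is no such description. To our knowledge it was not known in either case whether $\Bad_\Gamma(\yy)$ contains a point with dense orbit.

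We need a mild condition on the target. Let $X=G/\Gamma$, and define the \emph{height} of $w\in X$ by
\[
\hgt(w)=\sup\big(\{1\}\cup\{\|g-I\|^{-1}: g\in G,\ gw=w,\ g\ne I\}\big).
\]
Put $D(r)=\mathrm{diag}(r^{-1/2},r^{1/2})$. We call $w$ \emph{Diophantine} if for each $\epsilon>0$ there is $C_\epsilon$ with
\begin{equation}\label{eq:dioph}
\hgt(D(r)w)\le C_\epsilon r^{-\epsilon}\qquad(0<r\le1).
\end{equation}
Given $\yy\neq\mathbf 0$, choose $g_\yy\in G$ with $g_\yy\yy=\ee_2=(0,1)^T$. We call $\yy$ \emph{Diophantine} if $g_\yy\Gamma$ is. This does not depend on the choice of $g_\yy$.

If $\Gamma$ is cocompact, then the height is bounded and every $\yy\ne\mathbf 0$ is Diophantine. For any lattice, almost every $\yy$ is Diophantine (see \S\ref{sec:height}). For $\SL_2(\Z)$, the condition says that the slope of $\yy$ is irrational with irrationality exponent $2$. By Roth's theorem it then holds for all algebraic irrational slopes.

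\begin{theorem}\label{thm:main}
Let $\Gamma$ be a lattice in $\SL_2(\R)$ and let $\yy_1,\yy_2,\dots$ be Diophantine. Then for every non-empty open set $O\subseteq\R^2$,
\[
\dim\Big(O\cap\bigcap_j\Bad_\Gamma(\yy_j)\Big)=2.
\]
In particular, if $\Gamma$ is cocompact, this holds for any countable set of non-zero targets.
\end{theorem}

The points whose orbits are not dense lie on countably many lines, so they make no contribution to this dimension. When $\Gamma$ has cusps, we make no claim about the null set of targets that violate \eqref{eq:dioph}. Since almost every target is Diophantine, the slicing inequality \cite[Corollary 7.12]{Falconer} gives the doubly metric statement for all lattices.

\begin{corollary}
For every lattice $\Gamma$ in $\SL_2(\R)$, the intersection of $\Bad_\Gamma$ with any non-empty open subset of $\R^4$ has Hausdorff dimension $4$.
\end{corollary}

There is also a formulation in terms of shrinking targets for the horocycle flow $V(t)=\left(\begin{smallmatrix}1&0\\t&1\end{smallmatrix}\right)$. We give $X$ the distance induced by a right-invariant Riemannian metric on $G$.

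\begin{corollary}\label{cor:horo}
Let $w\in X$ be Diophantine; if $X$ is compact, $w$ is arbitrary. Then the set of $w'\in X$ with
\[
\inf_{t\in\R}\,(1+|t|)^{1/2}\dist(V(t)w',w)>0
\]
has Hausdorff dimension $3$ in every non-empty open subset of $X$.
\end{corollary}

\subsection{Affine forms with restricted coefficients}

We deduce Theorem \ref{thm:main} from a statement in which no group appears. By a \emph{system} we mean a countable family $\LL$ of pairs $(q,p)\in\R^2$, with repetitions allowed. Put
\[
\Bad(\LL)=\Big\{(\xi,\alpha)\in[0,1]^2:\liminf_{(q,p)\in\LL,\ |q|\to\infty}|q|^{1/2}|q\xi+p-\alpha|>0\Big\}.
\]
Let $\LL_N$ be the subfamily with $4^N\le|q|<4^{N+1}$. For $0<\kappa\le1/12$, we call $\LL$ \emph{$\kappa$-balanced} if there is $A\ge1$ such that the following hold for all large $N$, with $\sigma=2^{-\kappa N}$.
\begin{itemize}
\item[(B1)] For all $\xi\in[0,1]$ outside a set of measure at most $\sigma$, all $q_0\in\R$ and all $\alpha\in[-8,8]$,
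\[
\#\{(q,p)\in\LL_N:|q-q_0|\le\sigma4^N,\ |q\xi+p-\alpha|\le\sigma\}\le A\sigma^22^N.
\]
\item[(B2)] Let $1\le h\le\sigma^{-1}$. Consider the number of ordered pairs of distinct members $(q,p),(q',p')$ of $\LL_N$ with
\[
|q-q'|\le\sigma4^N,\qquad|q\xi+p-\alpha|\le h2^{-N},\qquad|q'\xi+p'-\alpha|\le h2^{-N}.
\]
Its integral over $(\xi,\alpha)\in[0,1]^2$ is at most $h^2\sigma^{3/4}$.
\end{itemize}

\begin{theorem}\label{thm:affine}
Let $\LL^{(1)},\LL^{(2)},\dots$ be $\kappa$-balanced systems, with the same $\kappa$. Then
\[
\dim\bigcap_j\Bad(\LL^{(j)})=2.
\]
\end{theorem}

No separation of the resonant lines $\alpha=q\xi+p$ is assumed. This is the difference from the classical theory, where the separation of rationals leaves a bounded number of obstacles to be avoided at each step. In the absence of separation one usually turns to the method of Peres and Schlag \cite{PS}, which loses a power of a logarithm. We avoid this loss by using the fact that lines of different slopes cross. This allows an upper bound for the density of lines to pass from a square to most of its much smaller subsquares, with almost no change in the constant.

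The orthogonality of strips that we use goes back to Roth's work on Heilbronn's problem \cite{Roth}; see also \cite{CPZ}. As in \cite{HKS}, the shift $\alpha$ is needed to a much lower accuracy than $\xi$ at each stage. Here its undetermined digits provide the room in which the lines cross.

\medskip

\noindent{\bf Notation.} We write $a\ll b$ or $a=O(b)$ if $|a|\le Cb$ for a constant $C$, and $a\asymp b$ if $a\ll b\ll a$. The permitted dependence of $C$ is specified in each section. The length of an interval $J$ is $|J|$, and $\dim$ denotes Hausdorff dimension. Besides $D(r)$ and $V(t)$ we use the matrices
\[
U(t)=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad R(q)=\begin{pmatrix}0&-1/q\\q&0\end{pmatrix}.
\]

\section{Preliminaries and auxiliary results}

In this section implied constants may depend on $\Gamma$ and on any fixed compact sets.

\subsection{A Cantor construction}

A \emph{cell of generation $n\ge0$} is one of the closed rectangles of width $8^{-n}$ and height $2^{-n}$ in the standard subdivision of $[0,1]^2$. Suppose that some cells of positive generation are \emph{marked}. Each mark on a cell of generation $n$ carries a \emph{depth} $d\in\{1,\dots,n\}$, and a cell may have several marks. A cell \emph{survives} if neither it nor any of its ancestors is marked. The next lemma is the counting argument of \cite{PS} and \cite{BV}.

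\begin{lemma}\label{lem:survive}
Let $\lambda>1$ and $\epsilon_d\ge0$ satisfy $\sum_{d\ge1}\epsilon_d\lambda^d\le\lambda-1$. Suppose that for all $1\le d\le n$, the cells of generation $n$ marked with depth $d$ occupy a proportion at most $\epsilon_d$ of each surviving cell of generation $n-d$. Then there is a nested sequence of surviving cells, one of each generation.
\end{lemma}

\begin{proof}
Let $a_n$ be the total area of the surviving cells of generation $n$, so that $a_0=1$. If $a_k\ge a_{k-1}/\lambda$ for $1\le k<n$, then
\[
a_n\ge a_{n-1}-\sum_{d=1}^n\epsilon_da_{n-d}\ge a_{n-1}\Big(1-\sum_d\epsilon_d\lambda^{d-1}\Big)\ge a_{n-1}/\lambda.
\]
Hence $a_n>0$ for all $n$, and K\"onig's lemma gives the sequence.
\end{proof}

\subsection{The height function}\label{sec:height}

Let $m$ be the invariant probability measure on $X$, and normalise the Haar measure of $G$ accordingly. From the definition of the height,
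\begin{equation}\label{eq:lip}
\hgt(gw)\le\|g\|^2\hgt(w).
\end{equation}
For $w,w'\in X$ and $M\ge1$ we also have
\begin{equation}\label{eq:stab}
\#\{g\in G:gw=w',\ \|g\|\le M\}\ll M^2\hgt(w)^3.
\end{equation}
Indeed, let $B$ be a ball about $I$ whose radius is a small multiple of $1/\hgt(w)$. The sets $gB$ are then disjoint. They lie in $\{\|g\|\le2M\}$, which has volume $O(M^2)$.

We use the standard estimate for the volume of the cusps,
\begin{equation}\label{eq:cusp}
m\{w:\hgt(w)>t\}\ll1/t.
\end{equation}
Apply the Borel--Cantelli lemma along $r=2^{-n}$ and use \eqref{eq:lip}. This shows that almost every $w$, and hence almost every $\yy$, is Diophantine.

Moreover, for a fixed bounded interval $J$ and $0<r\le1$,
\begin{equation}\label{eq:nonescape}
\mathrm{Leb}\{\xi\in J:\hgt(D(r)U(-\xi)\Gamma)>t\}\ll1/t.
\end{equation}
To see this, let $b$ range over a compact neighbourhood of $I$ in the lower triangular group. The matrices $D(r)bD(r)^{-1}$ are bounded. By \eqref{eq:lip}, replacing $U(-\xi)$ with $bU(-\xi)$ therefore changes the height by a bounded factor. The image of Lebesgue measure under $(b,\xi)\mapsto bU(-\xi)\Gamma$ is $\ll m$, and $D(r)$ preserves $m$. So \eqref{eq:nonescape} follows from \eqref{eq:cusp}.

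\subsection{Two counting lemmas}

\begin{lemma}\label{lem:unfold}
Fix $g_0\in G$ and a compact set $\Omega\subseteq\R^2\setminus\{\mathbf 0\}$. For $T\ge1$ and measurable $E\subseteq\Omega$,
\[
\int_\Omega\#\{g\in g_0\Gamma:\|g\|\le T,\ g\xx\in E\}\,d\xx\ll T\,\mathrm{Leb}(E).
\]
\end{lemma}

\begin{proof}
The integral equals
\[
\int_E\#\{g\in g_0\Gamma:\|g\|\le T,\ g^{-1}\zz\in\Omega\}\,d\zz.
\]
For $\xx\in\Omega$ choose $s(\xx)$ in a fixed bounded subset of $G$ with $s(\xx)\ee_2=\xx$. Fix $\zz\in E$. If $g$ is counted and $\xx=g^{-1}\zz$, then $s(\zz)^{-1}gs(\xx)$ fixes $\ee_2$. It therefore equals $V(t)$ for some $t\ll T$. If $g_1,g_2$ are counted and $|t_1-t_2|\le1$, then
\[
g_1^{-1}g_2=s(\xx_1)V(t_2-t_1)s(\xx_2)^{-1}
\]
is a bounded element of $\Gamma$. Each unit interval of values of $t$ thus accounts for $O(1)$ matrices.
\end{proof}

We also need exponential mixing (see \cite{Ratner} and \cite[\S2.4]{KM}). It states that there are $\beta>0$ and an integer $\nu\ge1$, depending only on $\Gamma$, such that
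\begin{equation}\label{eq:mix}
\Big|\int_X\phi_1(gw)\phi_2(w)\,dm(w)-\int\phi_1\,dm\int\phi_2\,dm\Big|\ll\|g\|^{-\beta}\|\phi_1\|_{C^\nu}\|\phi_2\|_{C^\nu}
\end{equation}
for all $g\in G$ and $\phi_1,\phi_2\in C_c^\infty(X)$. We pass from mixing to counting by Margulis' thickening argument, as in \cite{EM}.

\begin{lemma}\label{lem:count}
Let $w_1,w_2\in X$, $|T|\ge1$ and $T^{-2}\le\sigma\le1/2$. The number of matrices $f=U(t_1)R(q)U(t_2)$ with
\[
|t_1|,|t_2|\le1,\qquad|q/T-1|\le\sigma,\qquad fw_2=w_1
\]
is
\[
\ll T^2\big(\sigma+\sigma^{-2\nu-1}|T|^{-\beta}\hgt(w_1)^3\hgt(w_2)^3\big).
\]
\end{lemma}

\begin{proof}
Let $C$ be a large absolute constant. Choose a smooth $\Phi\ge0$ on $G$, supported in a fixed bounded set, with $\Phi\ge1$ on
\[
\{g:\|g\|\le C,\ |g_{11}-1|\le C\sigma\},
\]
and with $\int\Phi\ll\sigma$ and $\|\Phi\|_{C^\nu}\ll\sigma^{-\nu}$. Put $\phi_i(w)=\sum_{gw_i=w}\Phi(g)$. Then $\int\phi_i\,dm\ll\sigma$, and $\|\phi_i\|_{C^\nu}\ll\sigma^{-\nu}\hgt(w_i)^3$ by \eqref{eq:stab}. Unfolding gives
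\begin{equation}\label{eq:unfolded}
\int_X\phi_1(R(T)w)\phi_2(w)\,dm(w)=\sum_{fw_2=w_1}\int_G\Phi(R(T)gf^{-1})\Phi(g)\,dg.
\end{equation}

Let $f$ be as in the statement, and consider
\[
g=V(t)\,\mathrm{diag}(\mu,\mu^{-1})\,U(t_2+v),\qquad0\le t\le1,\quad1\le\mu\le1+\sigma,\quad0\le v\le T^{-2}.
\]
These matrices form a set of measure $\gg\sigma T^{-2}$, on which $\Phi\ge1$. Furthermore,
\[
R(T)gf^{-1}=\begin{pmatrix}\mu^{-1}+t\mu v&-t\mu T^{-2}\\-T^2\mu v&\mu\end{pmatrix}\begin{pmatrix}q/T&0\\0&T/q\end{pmatrix}U(-t_1).
\]
This matrix is bounded and has upper left entry $1+O(\sigma)$, so $\Phi\ge1$ there as well. Each $f$ therefore contributes $\gg\sigma T^{-2}$ to \eqref{eq:unfolded}. By \eqref{eq:mix}, the left side of \eqref{eq:unfolded} is
\[
\ll\sigma^2+|T|^{-\beta}\sigma^{-2\nu}\hgt(w_1)^3\hgt(w_2)^3,
\]
and the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{thm:affine}}

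Fix $0<\kappa\le1/12$ and $A\ge1$, and put $K=\lceil14/\kappa\rceil$. In this section implied constants depend only on $\kappa$ and $A$.

\subsection{Regular squares}

Consider a countable family of lines $\ell$, each given by an affine function
\[
u_\ell(z)=s_\ell z_1+b_\ell-z_2,\qquad z=(z_1,z_2)\in\R^2,
\]
with slope $s_\ell\in[-4,4]$. For intervals $I,J$ and for $h,\Delta>0$, define
\begin{align*}
n(z;I,J)&=\#\{\ell:s_\ell\in I,\ u_\ell(z)\in J\},\\
P(z;h,\Delta)&=\#\{(\ell,\ell'):\ell\ne\ell',\ |s_\ell-s_{\ell'}|\le\Delta,\ |u_\ell(z)|\le h,\ |u_{\ell'}(z)|\le h\}.
\end{align*}

Let $L$ be a power of $2$ and put $\sigma=L^{-\kappa}$. An \emph{$L$-box} is a set
\[
I\times J=[i\sigma,(i+1)\sigma)\times[j\sigma L,(j+1)\sigma L),\qquad i,j\in\Z,
\]
which meets $[-4,4]\times[-6L,6L]$. There are $O(\sigma^{-2})$ such boxes, and each has $J\subseteq[-7L,7L]$. We call an axis-parallel square $S$ of side $L$ \emph{regular} if it has the following two properties.
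\begin{itemize}
\item[(R1)] There is $z^0\in S$ such that $n(z^0;I,J)\le A(1+\sigma^{1/2})\sigma^2L$ for every $L$-box $I\times J$.
\item[(R2)] For every power of two $h$ with $1\le h\le8L^{1/K}$,
\[
L^{-2}\int_SP(z;h,\sigma)\,dz\le h^2\sigma^{1/2}.
\]
\end{itemize}

For a regular square $S$, let $\FF$ be the family of lines with $|u_\ell(z^0)|\le6L$. Each $u_\ell$ varies by at most $5L$ on $S$. Hence $\FF$ contains every line with $|u_\ell(z)|\le L$ for some $z\in S$. By (R1), for every interval $I$,
\begin{equation}\label{eq:F}
\#\FF\ll L,\qquad\#\{\ell\in\FF:s_\ell\in I\}\ll(|I|+\sigma)L.
\end{equation}

\begin{lemma}\label{lem:regular}
Let $S$ be a regular square of sufficiently large side $L$.
\begin{itemize}
\item[(i)] For $z\in S$ and intervals $I\subseteq\R$ and $J\subseteq[-L,L]$,
\[
n(z;I,J)\le A(1+\sigma^{1/2})(|I|+2\sigma)(|J|+3\sigma L).
\]
\item[(ii)] For $h$ as in {\rm(R2)} and $\sigma\le\Delta\le1$,
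\[
L^{-2}\int_SP(z;h,\Delta)\,dz\ll h^2(\sigma^{1/2}+\Delta).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) All the lines counted belong to $\FF$. The interval $I$ meets at most $|I|/\sigma+2$ of the intervals $[i\sigma,(i+1)\sigma)$. Suppose that $s_\ell$ lies in a given one of these and that $u_\ell(z)\in J$. Then $u_\ell(z^0)$ lies in an interval of length $|J|+\sigma L$ that does not depend on $\ell$. Hence $(s_\ell,u_\ell(z^0))$ lies in one of at most $|J|/(\sigma L)+3$ of the $L$-boxes. Now apply (R1).

(ii) The pairs with $|s_\ell-s_{\ell'}|\le\sigma$ are covered by (R2). Let $t\ge\sigma$, and consider pairs with $t/2<|s_\ell-s_{\ell'}|\le t$. If such a pair is counted at some $z\in S$, then both lines belong to $\FF$. Since $h\le\sigma L$, we also have
\[
|u_\ell(z^0)-u_{\ell'}(z^0)|\le2h+tL\le3tL.
\]
By (R1) there are $O(L)$ choices of $\ell$, and then $O(t^2L)$ choices of $\ell'$. Each pair is counted on a parallelogram of area $4h^2/|s_\ell-s_{\ell'}|\le8h^2/t$. These pairs therefore contribute $O(h^2tL^2)$ to the integral. Sum over $t=2\sigma,4\sigma,\dots$ with $t\le2\Delta$.
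\end{proof}

\subsection{Passing to smaller squares}

The following proposition is the main step of the proof.

\begin{proposition}\label{prop:inherit}
There is $l_*=l_*(\kappa,A)$ with the following property. Let $S$ be a regular square of side $L=2^l$, and suppose that $l'=\lfloor l/K\rfloor\ge l_*$. Subdivide $S$ into squares of side $M=2^{l'}$. Then the proportion of these squares that are not regular is at most $M^{-\kappa/3}$.
\end{proposition}

\begin{proof}
Put $\sigma=L^{-\kappa}$ and $\tau=M^{-\kappa}$. By the choice of $K$,
\begin{equation}\label{eq:gap}
\sigma^{1/2}\le M^{-7}.
\end{equation}

We begin with (R2). For each power of two $h\le8M^{1/K}$, Lemma \ref{lem:regular}(ii) shows that the mean of $P(z;h,\tau)$ over $S$ is $O(h^2\tau)$. There are $O(l')$ values of $h$. By Markov's inequality, the proportion of subsquares violating (R2) is $O(l'\tau^{1/2})$.

We turn to (R1). Fix an $M$-box $I\times J$ and write $v=|I||J|=\tau^2M\ge1$. Put $H=\sigma^{1/2}L$ and
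\[
\chi(u)=\frac1H\int_0^H\mathbf 1_J(u-t)\,dt,\qquad\varphi=\mathbf 1_J-\chi.
\]
Then $\int\varphi=0$ and $\int|\varphi|\le2M$. Both $\chi$ and $\varphi$ are supported in $[-7M,7M+H]$. This interval has length $O(H)$ and lies in $[-L,L]$. We have
\begin{equation}\label{eq:split}
n(z;I,J)=\sum_{s_\ell\in I}\chi(u_\ell(z))+F(z),\qquad F(z)=\sum_{s_\ell\in I}\varphi(u_\ell(z)),
\end{equation}
and for $z\in S$ only lines of $\FF$ contribute to these sums.

For $z\in S$ and any interval $I'$, Lemma \ref{lem:regular}(i) gives
\begin{equation}\label{eq:low}
\begin{split}
\sum_{s_\ell\in I'}\chi(u_\ell(z))&=\frac1H\int_Jn(z;I',[t,t+H])\,dt\\
&\le A(1+\sigma^{1/2})(1+3\sigma^{1/2})(|I'|+2\sigma)|J|.
\end{split}
\end{equation}
In view of \eqref{eq:gap}, the first sum in \eqref{eq:split} is therefore at most $A(1+O(1/M))v$ everywhere on $S$.

To estimate $F$, choose a function $0\le\omega\le1$ which vanishes outside $S$, equals $1$ at the points of $S$ at distance at least $L/M$ from $\partial S$, and has Lipschitz constant $M/L$. We claim that
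\begin{equation}\label{eq:L2}
\int\omega F^2\,dz=\sum_{\ell,\ell'}\int\omega\,\varphi(u_\ell)\varphi(u_{\ell'})\,dz\ll vL^2.
\end{equation}
Here the sum is over lines of $\FF$ with slopes in $I$.

First suppose that $|s_\ell-s_{\ell'}|>M^{-2}$. Then $(u_\ell,u_{\ell'})$ are affine coordinates on the plane, with Jacobian $|s_\ell-s_{\ell'}|$. Hence $\varphi(u_\ell)\varphi(u_{\ell'})$ has integral zero and $L^1$-norm $O(M^4)$. Its support has diameter $O(HM^2)$, and on it $\omega$ varies by $O(HM^3/L)=O(\sigma^{1/2}M^3)$. The corresponding term of \eqref{eq:L2} is thus $O(\sigma^{1/2}M^7)=O(1)$. By \eqref{eq:F}, these terms contribute $O(L^2)$ in total.

For the remaining pairs we use the inequality
\[
\varphi(u)\varphi(u')\le\mathbf 1_J(u)\mathbf 1_J(u')+\chi(u)\chi(u').
\]
By \eqref{eq:F}, the products of indicator functions with $\ell=\ell'$ contribute
\[
\ll|I|L\cdot|J|L=vL^2.
\]
By Lemma \ref{lem:regular}(ii), those with $\ell\ne\ell'$ contribute at most
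\[
\int_SP(z;8M,M^{-2})\,dz\ll L^2M^2(\sigma^{1/2}+M^{-2})\ll L^2.
\]
Finally, applying \eqref{eq:low} first to $\ell'$ and then to $\ell$ shows that the sum of the terms $\chi(u_\ell)\chi(u_{\ell'})$ is $\ll M^{-2}|J|\cdot|I||J|\ll1$ at each point of $S$. This proves \eqref{eq:L2}.

By Chebyshev's inequality, the set where $\omega=1$ and $F>\tau v$ occupies a proportion $O(\tau^{-2}v^{-1})$ of $S$. Take the union of these sets over the $O(\tau^{-2})$ boxes, and add the part of $S$ where $\omega<1$. The resulting set occupies a proportion
\[
\ll\tau^{-4}v^{-1}+M^{-1}=M^{6\kappa-1}+M^{-1}\ll M^{-1/2}
\]
of $S$. At every other point $z\in S$, and for every $M$-box,
\[
n(z;I,J)\le A(1+O(1/M))v+\tau v\le A(1+\tau^{1/2})v,
\]
provided that $l_*$ is large. A subsquare containing such a point satisfies (R1).

Altogether, the proportion of irregular subsquares is $O(M^{-1/2}+l'M^{-\kappa/2})$. This is at most $M^{-\kappa/3}$ when $l_*$ is large.
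\end{proof}

\subsection{Marking the cells for one system}\label{sec:mark}

Let $\LL$ be $\kappa$-balanced with constant $A$. Let $l_*$ be a large integer, at least as large as in Proposition \ref{prop:inherit}, and let $N_0\ge l_*$ be large in terms of $\LL$.

Fix $N\ge N_0$ and use the coordinates $z=(8^N\xi,2^N\alpha)$. Each $(q,p)\in\LL_N$ defines a line with
\[
u_\ell(z)=2^N(q\xi+p-\alpha),\qquad s_\ell=4^{-N}q\in[-4,4].
\]
In these coordinates a cell of generation $N-l$, where $0\le l\le N$, is a row of $4^l$ squares of side $2^l$. We call the cell \emph{$N$-admissible} if the proportion of these squares that are not regular is at most $2^{-\kappa l/6}$.

The cell $[0,1]^2$ is $N$-admissible. Indeed, in this case $L=2^N$ and $\sigma=2^{-\kappa N}$. By (B1), the proportion of squares violating (R1) is at most $\sigma$. By (B2) and Markov's inequality, the proportion violating (R2) is $O(N\sigma^{1/4})$. The total is at most $\sigma^{1/6}$ for large $N$.

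Define $l_0=N$ and $l_{i+1}=\lfloor l_i/K\rfloor$, and let $l_k$ be the last term that is at least $l_*$. Then $l_*\le l_k<Kl_*$. We place marks of two kinds.
\begin{itemize}
\item[(a)] For $0\le i<k$, each cell of generation $N-l_{i+1}$ that is not $N$-admissible is marked with depth $l_i-l_{i+1}$.
\item[(b)] Each cell of generation $N+l_k$ that meets one of the strips $|u_\ell|\le2^{-l_k}$ is marked with depth $2l_k$.
\end{itemize}
Thus, for $0\le i\le k$, every surviving cell of generation $N-l_i$ is $N$-admissible.

Consider such a cell with $i<k$. By Proposition \ref{prop:inherit}, the proportion of its squares of side $2^{l_{i+1}}$ that are irregular is at most
\[
2^{-\kappa l_i/6}+2^{-\kappa l_{i+1}/3}\le2\cdot2^{-\kappa l_{i+1}/3}.
\]
By Markov's inequality, the cells marked in step $i$ of (a) occupy a proportion at most $2\cdot2^{-\kappa l_{i+1}/6}$ of it. Their depth $d$ satisfies
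\[
l_*\le l_{i+1}\le d\le2Kl_{i+1}.
\]

Next consider a surviving cell of generation $N-l_k$. Every cell marked in (b) lies in a strip $|u_\ell|\le6\cdot2^{-l_k}$. By \eqref{eq:F}, these strips cover a proportion $O(2^{-l_k})$ of any regular square of side $2^{l_k}$. The cells marked in (b) therefore occupy a proportion $O(2^{-\kappa l_k/6})$ of the surviving cell.

Now place these marks for every $N\ge N_0$, and fix a generation $n$ and a depth $d$. At most $d$ values of $N$ give marks of kind (a) with these data, because $N-n=l_{i+1}\in[1,d]$. At most one value of $N$ gives marks of kind (b). Hence these marks occupy a proportion $O(d\,2^{-\kappa d/(12K)})$ of any surviving cell of generation $n-d$.

Put $\theta=\kappa/(13K)$, which depends only on $\kappa$. If $l_*$ is large enough, the marks belonging to $\LL$ satisfy the proportion bounds in Lemma \ref{lem:survive} with
\begin{equation}\label{eq:eps}
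\epsilon_d=2^{-\theta d}\quad(d\ge l_*),\qquad\epsilon_d=0\quad(d<l_*).
\end{equation}
These bounds remain valid for the marks of $\LL$ if other marks are added, since this only reduces the collection of surviving cells.

Finally, let $(\xi,\alpha)$ be the common point of a nested sequence of surviving cells. By (b),
\[
|q\xi+p-\alpha|\ge2^{-Kl_*}2^{-N}\ge2^{-Kl_*}|q|^{-1/2}
\]
for all $(q,p)\in\LL_N$ and $N\ge N_0$. Thus $(\xi,\alpha)\in\Bad(\LL)$.

\subsection{The dimension estimate}

Let $0<\eta<\theta$ and $\lambda=2^\eta$. Place the marks of \S\ref{sec:mark} for each system $\LL^{(j)}$, choosing its parameter $l_*$ so large that
\[
\sum_{d\ge l_*}2^{-\theta d}\lambda^d\le2^{-j-1}(\lambda-1).
\]
By \eqref{eq:eps}, all the systems together contribute at most $(\lambda-1)/2$ to $\sum_d\epsilon_d\lambda^d$.

Suppose that $Z=\bigcap_j\Bad(\LL^{(j)})$ has dimension less than $2-\eta$. Then $Z$ can be covered by balls $B_i$ of diameters $2^{-n_i}$, with integers $n_i\ge1$, for which $\sum_i2^{-(2-\eta)n_i}$ is as small as we please. Mark each cell of generation $n_i$ that meets $B_i$ with depth $n_i$. For a given $i$ these cells have total area at most $9\cdot4^{-n_i}$. The new marks therefore add at most $9\sum_i2^{-(2-\eta)n_i}$ to $\sum_d\epsilon_d\lambda^d$, and we may assume that this is less than $(\lambda-1)/2$.

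Lemma \ref{lem:survive} now gives a nested sequence of surviving cells. Their common point lies in $Z$ but in none of the balls $B_i$, which is a contradiction. Hence $\dim Z\ge2-\eta$. Letting $\eta\to0$ completes the proof. \qed

\section{Proof of Theorem \ref{thm:main}}

\subsection{Reduction to affine forms}

Write
\[
\xx=\xx(\xi,\alpha)=\alpha^{-1}(\xi,1)^T.
\]
Choose a square $\Sigma=(\xi_0,\alpha_0)+[0,\rho]^2$, with $0<\rho\le1$, on which $\alpha\ne0$ and $\xx(\xi,\alpha)\in O$. The map $(\xi,\alpha)\mapsto\xx$ is bi-Lipschitz on $\Sigma$.

Fix a Diophantine vector $\yy$. From now on implied constants may depend on $\Gamma$, $g_\yy$ and $\Sigma$. For $g=\left(\begin{smallmatrix}a&b\\q&p\end{smallmatrix}\right)\in G$ we have
\begin{equation}\label{eq:identity}
g\xx-\ee_2=\alpha^{-1}(a\xi+b,\ q\xi+p-\alpha)^T,\qquad a(q\xi+p)-q(a\xi+b)=1.
\end{equation}
Define
\[
\GG=\Big\{\begin{pmatrix}a&b\\q&p\end{pmatrix}\in g_\yy\Gamma:a^2\le|q|\Big\},
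\]
and let $\GG_N$ be the subset with $4^N\le|q|<4^{N+1}$.

\begin{lemma}\label{lem:reduce}
Let $(\xi,\alpha)\in\Sigma$ satisfy
\[
\liminf_{g\in\GG,\ |q|\to\infty}|q|^{1/2}|q\xi+p-\alpha|>0.
\]
If $\xx=\xx(\xi,\alpha)$ does not lie in $\Gamma\yy$, then $\xx\in\Bad_\Gamma(\yy)$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of $\gamma\in\Gamma$ along which $\|\gamma\|^{1/2}|\gamma\xx-\yy|\to0$. As $\xx\notin\Gamma\yy$, we have $\|\gamma\|\to\infty$. Put $g=g_\yy\gamma$. By the first identity in \eqref{eq:identity}, both $a\xi+b$ and $q\xi+p-\alpha$ are $o(\|g\|^{-1/2})$. The second identity then gives $a=O(1)+o(|q|^{1/2})$.

The entries of $gU(\xi)$ are $a$, $a\xi+b$, $q$ and $q\xi+p$. It follows that $\|g\|\ll1+|q|$. Hence $|q|\to\infty$, the matrices $g$ eventually lie in $\GG$, and $|q|^{1/2}|q\xi+p-\alpha|\to0$. This contradicts the hypothesis.
\end{proof}

With $\beta$ and $\nu$ as in \eqref{eq:mix}, put
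\[
\kappa=\min\Big\{\frac1{12},\frac{\beta}{8\nu+56}\Big\}.
\]
This number depends only on $\Gamma$. In the next two lemmas $N$ is large, and
\[
Q=4^N,\qquad\delta=2^{-N},\qquad\sigma=2^{-\kappa N}.
\]
Note that $\delta\le\sigma^{12}$.

\subsection{The density of the lines}

\begin{lemma}\label{lem:B1}
For all $\xi\in[\xi_0,\xi_0+\rho]$ outside a set of measure $O(\sigma^2)$, all $q_0\in\R$ and all $\alpha$ with $|\alpha-\alpha_0|\le8$,
\[
\#\{g\in\GG_N:|q-q_0|\le\sigma Q,\ |q\xi+p-\alpha|\le\sigma\}\ll\sigma^22^N.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:nonescape}, after discarding a set of measure $O(\sigma^2)$ we may assume that
\begin{equation}\label{eq:goodxi}
\hgt(D(1/Q)U(-\xi)\Gamma)\le\sigma^{-2}.
\end{equation}
We may also assume that $Q/2\le|q_0|\le5Q$, since otherwise the set is empty. Put $\zeta=\alpha/q_0-\xi$. Every matrix counted satisfies
\[
g=U(a/q)R(q)U(p/q),\qquad|a/q|\le\delta,\qquad|p/q-\zeta|\le r,
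\]
where $r=C\sigma/Q$ for a suitable constant $C$. Consider
\[
f=D(\delta)\,g\,U(-\zeta)D(r)^{-1}=U\Big(\frac a{q\delta}\Big)R\big(q\sqrt{\delta r}\big)U\Big(\frac{p/q-\zeta}r\Big).
\]
This matrix maps $w_2=D(r)U(\zeta)\Gamma$ to $w_1=D(\delta)g_\yy\Gamma$. It has the form required in Lemma \ref{lem:count}, with $T=q_0\sqrt{\delta r}$ and with $2\sigma$ in place of $\sigma$. Here $T^2\asymp\sigma2^N$, so that $|T|\ge2^{N/4}$ and $T^{-2}\le\sigma$.

By \eqref{eq:dioph} we have $\hgt(w_1)\ll\sigma^{-1}$. Since
\[
w_2=D(C\sigma)\,U(Q\alpha/q_0)\,D(1/Q)U(-\xi)\Gamma,
\]
it follows from \eqref{eq:lip} and \eqref{eq:goodxi} that $\hgt(w_2)\ll\sigma^{-3}$. Lemma \ref{lem:count} now shows that the number of matrices is
\[
\ll\sigma2^N\big(\sigma+\sigma^{-2\nu-13}2^{-\beta N/4}\big)\ll\sigma^22^N,
\]
by the choice of $\kappa$.
\end{proof}

\subsection{Pairs of nearly parallel lines}

\begin{lemma}\label{lem:B2}
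Let $1\le h\le\sigma^{-1}$. Let $\Pi(\xi,\alpha)$ be the number of ordered pairs of distinct $g,g'\in\GG_N$ with
\[
|q-q'|\le\sigma Q,\qquad|q\xi+p-\alpha|\le h\delta,\qquad|q'\xi+p'-\alpha|\le h\delta.
\]
Then $\int_\Sigma\Pi\,d\xi\,d\alpha\ll h^2\sigma^{7/8}$.
\end{lemma}

\begin{proof}
Let $(g,g')$ be counted at $(\xi,\alpha)\in\Sigma$. By \eqref{eq:identity} and the definition of $\GG$, we have $a\xi+b\ll\delta$ and $\|g\|\ll Q$. The same holds for $g'$. Thus $g\xx$ and $g'\xx$ both lie in
\[
E=\{\zz:|z_1|\le C\delta,\ |z_2-1|\le Ch\delta\}
\]
for a suitable constant $C$. Note that $h\delta\le\sigma$.

The matrix $k=g'g^{-1}\ne I$ fixes $g_\yy\Gamma$, and its lower left entry is
\[
k_{21}=q'(q\xi+p)-q(q'\xi+p')\ll\sigma Q+h\delta Q\ll\sigma Q.
\]
Moreover $g\xx\in E_k$, where $E_k=E\cap k^{-1}E$. Let $\mathcal K$ be the set of all $k$ which arise in this way. By Lemma \ref{lem:unfold},
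\begin{equation}\label{eq:pairs}
\int_\Sigma\Pi\,d\xi\,d\alpha\ll Q\sum_{k\in\mathcal K}\mathrm{Leb}(E_k).
\end{equation}

Let $k\in\mathcal K$, and choose $\zz,\zz'\in E$ with $\zz'=k\zz$. Then
\[
z_2'=k_{21}z_1+k_{22}z_2,\qquad z_2=-k_{21}z_1'+k_{11}z_2',\qquad z_1'=k_{11}z_1+k_{12}z_2.
\]
It follows that
\begin{equation}\label{eq:entries}
|k_{11}-1|,\ |k_{22}-1|\ll\delta|k_{21}|+\sigma,\qquad k_{12}\ll\delta(1+\delta|k_{21}|).
\end{equation}
Conjugation by $D(r)$ fixes the diagonal entries, divides $k_{12}$ by $r$ and multiplies $k_{21}$ by $r$. The conjugate $D(r)kD(r)^{-1}$ fixes $D(r)g_\yy\Gamma$. We use this for two values of $r$.

First suppose that $|k_{21}|\le\sigma/\delta$, and take $r=\delta\sigma^{-1/2}\in[\delta,1]$. By \eqref{eq:entries}, the conjugate is $I+O(\sigma^{1/2})$. Hence $\hgt(D(r)g_\yy\Gamma)\gg\sigma^{-1/2}$, which contradicts \eqref{eq:dioph} for large $N$. Therefore
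\[
\sigma/\delta<|k_{21}|\ll\sigma Q\qquad\text{for all }k\in\mathcal K.
\]

Next take $r=\delta$. If $|k_{21}|\le M$, then the conjugate has norm $O(1+\delta M)$. By \eqref{eq:stab} and \eqref{eq:dioph},
\[
\#\{k\in\mathcal K:|k_{21}|\le M\}\ll(1+\delta M)^2\hgt(D(\delta)g_\yy\Gamma)^3\ll\sigma^{-1/8}(1+\delta^2M^2).
\]
Summing over dyadic values of $M$ gives
\[
\sum_{k\in\mathcal K}\frac1{|k_{21}|}\ll\sigma^{-1/8}\Big(\frac\delta\sigma+\delta^2\sigma Q\Big)\ll\sigma^{7/8}.
\]

On $E_k$, both $z_2$ and $k_{21}z_1+k_{22}z_2$ lie in intervals of length $O(h\delta)$. Hence $\mathrm{Leb}(E_k)\ll h^2\delta^2/|k_{21}|$. Since $Q\delta^2=1$, the lemma follows from \eqref{eq:pairs}.
\end{proof}

\subsection{Completion of the proof}

Identify $\Sigma$ with $[0,1]^2$ by writing $(\xi,\alpha)=(\xi_0,\alpha_0)+\rho(\xi',\alpha')$. Then
\[
q\xi+p-\alpha=\rho\,(q\xi'+\tilde p-\alpha'),\qquad\tilde p=(q\xi_0+p-\alpha_0)/\rho.
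\]
Let $\LL(\yy)$ be the system of pairs $(q,\tilde p)$, indexed by $g\in\GG$. As $\rho\le1$ is fixed, Lemma \ref{lem:B1} gives (B1) and Lemma \ref{lem:B2} gives (B2) for all large $N$. Thus $\LL(\yy)$ is $\kappa$-balanced, with $\kappa$ independent of $\yy$.

By Theorem \ref{thm:affine}, the set $\bigcap_j\Bad(\LL(\yy_j))$ has dimension $2$. So does its bi-Lipschitz image in $O$. By Lemma \ref{lem:reduce}, this image is contained in $\bigcap_j\Bad_\Gamma(\yy_j)$, apart from points of the countable set $\bigcup_j\Gamma\yy_j$. This proves Theorem \ref{thm:main}. \qed

\subsection{Proof of Corollary \ref{cor:horo}}

Write $w=g_\yy\Gamma$, where $\yy=g_\yy^{-1}\ee_2$. Let $w'=g\Gamma$, and suppose that $\xx=g^{-1}\ee_2$ lies in $\Bad_\Gamma(\yy)$. If $\epsilon=\dist(V(t)w',w)\le1$, then $V(t)g=kg_\yy\gamma$ for some $\gamma\in\Gamma$ and some $k=I+O(\epsilon)$. With constants that may also depend on $g$, we obtain
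\[
\|\gamma\|\ll1+|t|,\qquad\gamma\xx=g_\yy^{-1}k^{-1}\ee_2=\yy+O(\epsilon).
\]
Hence $\epsilon\gg(1+|t|)^{-1/2}$.

The map $g\mapsto g^{-1}\ee_2$ is a submersion with one-dimensional fibres. By Theorem \ref{thm:main}, the preimage of $\Bad_\Gamma(\yy)$ therefore has dimension $3$ in every non-empty open subset of $G$. The corollary follows on projecting to $X$. \qed

\end{document}
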